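\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cp}{\mathsf{c}}
\newcommand{\hra}{\rightharpoonup}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{Multidimensional Risk with Arbitrary Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{KZ} axiomatize structured multidimensional expected utility (SMEU) when each dimension is a compact interval and the preference is strictly increasing. We characterize SMEU by four axioms on arbitrary outcome sets, finite or infinite, with no order, topology, or monotonicity. On connected spaces in which each dimension always matters, we also characterize it through their two revealed relations, under weaker axioms, and we show that these relations determine all trees that represent the preference. Counterexamples show that simply deleting monotonicity from their theorem makes both of its directions false.
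\end{abstract}

\section{Introduction}

Many dimensions of a risky alternative are not quantities of which more is better. A diagnosis takes finitely many values. Locations have no natural order. Hours of work may have an interior ideal point.

Consider a worker who faces risk about her health $x_1\in\{\text{sick},\text{well}\}$, her hours $x_2$, and her city $x_3$. She evaluates hours conditional on health, and she treats the city as a separate matter:
\[
U(p)=v\big(\bE^p_1\,u(x_1,\bE^p_{2|x_1}w(x_1,x_2)),\ \bE^p_3 f(x_3)\big).
\]
This function has the form that \citet{KZ}, henceforth KZ, call \emph{structured multidimensional expected utility} (SMEU). In that model a \emph{rooted clustered tree} (RCT) says which dimensions are evaluated jointly, which separately, and which conditionally. Their main result (Theorem 2) characterizes SMEU by seven axioms, but it does not cover the worker. It requires compact intervals and strict monotonicity, which allow one to move the support of a lottery without changing its value. KZ remark that their continuity and monotonicity condition could be relaxed. We show that it can be removed, and we determine what this does to the axioms.

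Theorem \ref{main} characterizes SMEU on arbitrary outcome sets. Its axioms are weak order, mixture continuity, a weakening of KZ's separability axiom, and \emph{rooted independence}. The last one concerns sets of dimensions that are tied together by relevant correlations. Each such set must have a member for which independence holds whenever mixing preserves the distributions conditional on that member.

An attraction of KZ's axioms is that they are organized around two relations between \emph{pairs} of dimensions. Theorem \ref{pair} retains this feature on arbitrary connected spaces. It replaces monotonicity by two of its implications: Each dimension matters at every value of the others, and the revealed conditioning relation is transitive. It also weakens their independence axiom within a dimension to a condition on two-point lotteries. Proposition \ref{limits} shows that neither replacement for monotonicity can be omitted.

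Finally, KZ show that there is a unique simplest RCT, and they observe that a revealed relation need not appear in any representing tree. Theorem \ref{ident} finds all representing trees: They are exactly the trees that use only revealed relations. This extends their uniqueness theorem and corrects one of their characterizations of special cases.

\subsection{Related Literature}

The model, the relations $\perp$ and $\hra$, conditional independence, RCT perfection, and the simplicity order are due to KZ. So is the construction of a tree by alternately separating and conditioning. Their model extends the recursive utility of \citet{KP}, and their relation $\hra$ adapts the recursivity axiom of \citet{CE}. For two real dimensions and monotone preferences, \citet{Z} imposes independence on mixtures that leave correlation structures intact. Rooted independence develops that idea. Our requirement that each dimension always matter is the strict essentiality of \citet{G}.

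Our proofs rely on two published results, the mixture-set theorem of \citet{HM} and the utility theorem of \citet{D}. Several techniques have precedents. Linear utilities on unions of mixture sets are studied by \citet{KS} and \citet{O}. That indifference to correlation yields additivity under expected utility is due to \citet{F}. The swaps in Lemma \ref{swap} are the usual moves on contingency tables \citep{DS}, and Lemma \ref{agg} adapts the fact that monotone, separately continuous functions are continuous \citep{KD}. Entropy terms that survive restricted forms of independence appear in \citet{L} and \citet{R}.

Section \ref{setup} defines the representation, Section \ref{axioms} characterizes it, and Section \ref{identification} identifies its trees. All proofs are in the Appendix.

\section{Setup and Representation}\label{setup}

Let $I=\{1,\dots,N\}$. Each $X_i$ is an arbitrary set with at least two elements. Put $X_A=\prod_{i\in A}X_i$ and $X=X_I$, and call the elements of these sets consequences. Write $\Delta(X_A)$ for the finitely supported lotteries on $X_A$. We identify $x$ with $\delta_x$ and abbreviate $\alpha p+(1-\alpha)q$ to $p\alpha q$. Marginals, conditionals, and independent products are written $p_B$, $p_{B|y}$, and $(p,q)$.

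The primitive is a relation $\succsim$ on $\Delta(X)$. Fixing $z\in X_{A^\cp}$ gives the conditional preference $\succsim_z$ on $\Delta(X_A)$.

\medskip\noindent\textbf{Trees.} An RCT is a tree with root $o$ whose other vertices partition $I$. For a vertex $A$, let $c(A)$ be its set of children, and let $\bar a(A)$ and $\bar d(A)$ be the sets of dimensions in its strict ancestors and strict descendants. For $A\neq o$, put $D(A)=A\cup\bar d(A)$. Two dimensions are \emph{in different branches} if no path starting at the root contains both.

\begin{defn}\label{smeu}
An SMEU representation of $\succsim$ consists of an RCT and functions $U^A_x:\Delta(X_{D(A)})\to\bR$, for $A\neq o$ and $x\in X_{\bar a(A)}$, of the form
\begin{equation}\label{rec}
U^A_x(p)=\sum_{y\in\supp p_A}p_A(y)\,u^A\Big(x,y,\big(U^B_{(x,y)}(p_{D(B)|y})\big)_{B\in c(A)}\Big),
\end{equation}
such that $U(p)=u^o\big((U^B(p_{D(B)}))_{B\in c(o)}\big)$ represents $\succsim$. Each aggregator, $u^o$ or $u^A(x,y,\cdot)$, is continuous and strictly increasing on the product of the ranges of its arguments.
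\end{defn}

Let $\bT(\succsim)$ be the set of RCTs that occur in such representations. The dependence of $u^A$ on outcomes is unrestricted. If the $X_i$ are compact intervals and $U(\delta_x)$ is required to be continuous and strictly increasing, Definition \ref{smeu} is equivalent to KZ's. One direction is their Lemma 13; the other follows from Lemma \ref{basic}(a) and fact (F2) in our Appendix.

\section{Axiomatic Characterization}\label{axioms}

\subsection{Arbitrary Outcome Sets}

The first two axioms are those of \citet{HM}.

\begin{axiom}\label{WO}
(Weak Order) Any two lotteries are comparable, and $\succsim$ is transitive.
\end{axiom}

\begin{axiom}\label{MC}
(Mixture Continuity) Given lotteries $p,q,r$, both $\{\alpha:p\alpha q\succsim r\}$ and $\{\alpha:r\succsim p\alpha q\}$ are closed subsets of $[0,1]$.
\end{axiom}

Following KZ, write $i\perp j$ if $i\neq j$ and $p\sim q$ whenever $p_{-i}=q_{-i}$ and $p_{-j}=q_{-j}$. Such lotteries differ only in the conditional correlation of $i$ and $j$. Write $B\perp C$ if $i\perp j$ for all $i\in B$ and $j\in C$.

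Join distinct dimensions $i$ and $j$ by an edge if $i\not\perp j$. A nonempty set $A\subseteq I$ is \emph{linked} if it induces a connected subgraph. The \emph{components} of $A$ are its maximal linked subsets. When $A$ is not linked, these are KZ's minimally separable subsets.

\begin{axiom}\label{PS}
(Product Separability) If $B\subsetneq A$ is a component of $A$, then
\begin{equation}\label{sep}
(p,r)\succsim_z(q,r)\iff(p,s)\succsim_z(q,s)
\end{equation}
for all $z\in X_{A^\cp}$, $p,q\in\Delta(X_B)$, and $r,s\in\Delta(X_{A\setminus B})$.
\end{axiom}

This is KZ's uncorrelated separability, restricted to lotteries under which $B$ and $A\setminus B$ are independent.

For nonempty $B\subseteq A$, call $p,r\in\Delta(X_A)$ \emph{$B$-compatible} if $p_{A\setminus B|y}=r_{A\setminus B|y}$ for all $y\in\supp p_B\cap\supp r_B$. Mixing such lotteries changes the probabilities of the values of $x_B$, but it creates no new conditional risk.

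\begin{defn}
The set $B$ conditions $A$ if, for all $z\in X_{A^\cp}$ and all $B$-compatible pairs $p,r$ and $q,s$ in $\Delta(X_A)$,
\[
p\sim_z q\ \text{ and }\ r\sim_z s\quad\Longrightarrow\quad p\tfrac12 r\sim_z q\tfrac12 s .
\]
\end{defn}

\begin{axiom}\label{RI}
(Rooted Independence) Every linked set $A$ has a member $i$ such that $\{i\}$ conditions $A$.
\end{axiom}

\begin{theorem}\label{main}
On arbitrary outcome sets, a preference has an SMEU representation if and only if it satisfies weak order, mixture continuity, product separability, and rooted independence.
\end{theorem}

For $N=1$ this is the expected utility theorem. For $N>1$, lotteries need not have certainty equivalents, and their supports cannot be perturbed. The proof instead obtains one linear utility for each choice of conditional distributions and then fits these utilities together.

\subsection{Pairwise Axioms}

Rooted independence refers to sets of dimensions. To replace it by pairwise tests, we need outcomes that can be adjusted continuously.

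\begin{defn}
The preference is regular if
\begin{enumerate}
\item each $X_i$ is a connected Hausdorff space;
\item $\{x:x\succsim p\}$ and $\{x:p\succsim x\}$ are closed in $X$ for every lottery $p$; and
\item (essentiality) for all $i$ and $z\in X_{-i}$, there are $a,b\in X_i$ with $a\succ_z b$.
\end{enumerate}
\end{defn}

Regularity allows unbounded or vector-valued dimensions, several ideal points, thick indifference sets, and rankings in one dimension that reverse with the value of another.

A \emph{list} is a tuple $\bx=(x^1,\dots,x^n)$ of consequences with positive weights $\pi^k$ summing to one. It generates the lottery $[\bx]=\sum_k\pi^k\delta_{x^k}$. It is \emph{$i$-distinct} if $x^1_i,\dots,x^n_i$ are all different. Lists that we compare always have the same weights.

KZ's second relation is defined as follows. Write $i\hra j$ if $[\bx]\succsim[\by]$ whenever $\bx$ and $\by$ are $i$-distinct, differ only in coordinates $i$ and $j$, and satisfy $x^k\succsim y^k$ for all $k$. Write $i\hra A$ if $i\hra j$ for every $j\in A$. The next two axioms are theirs.

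\begin{axiom}\label{CI}
(Conditional Independence) Let $i\in A$, $i\hra A$, $z\in X_{A^\cp}$, and $\alpha\in(0,1)$. If $p\succ_z q$, $r\sim_z s$, and $\supp p_i\cap\supp r_i=\supp q_i\cap\supp s_i=\emptyset$, then $p\alpha r\succ_z q\alpha s$.
\end{axiom}

\begin{axiom}\label{RP}
(RCT Perfection) Let $i^1\not\perp i^2\not\perp\cdots\not\perp i^n$ with $n\geqslant2$. If both $i^1\hra i^k$ and $i^n\hra i^k$ whenever $1<k<n$, then $i^1\hra i^n$ or $i^n\hra i^1$.
\end{axiom}

Since $i\not\perp i$, this makes $\hra$ reflexive. We add two more axioms.

\begin{axiom}\label{IN}
(Internality) If $x,y\in X$ differ in one coordinate and $x\succsim y$, then $x\succsim x\alpha y\succsim y$ for all $\alpha\in(0,1)$.
\end{axiom}

\begin{axiom}\label{TR}
(Transitive Conditioning) If $i\hra j$ and $j\hra l$, then $i\hra l$.
\end{axiom}

Internality takes the place of KZ's unidimensional independence. It rules out a taste for randomness as such, for example an entropy term, which conditional independence permits.

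\begin{theorem}\label{pair}
A regular preference has an SMEU representation if and only if it satisfies Axioms \ref{WO}--\ref{PS} and \ref{CI}--\ref{TR}. In every such representation, $U$ and all $U^A_x$ are continuous on consequences.
\end{theorem}

KZ's theorem is the monotone case on a box. Their axioms imply regularity, product separability, and internality, and their Lemma 5 derives transitive conditioning using monotonicity. Conversely, an SMEU preference satisfies their unidimensional independence and uncorrelated separability, by Lemmas \ref{basic} and \ref{swap} and Axiom \ref{PS}.

One might hope that monotonicity could be deleted from their theorem with nothing put in its place. The first two parts of the next result refute this. The third shows that RCT perfection cannot be shortened, even in their setting.

\begin{proposition}\label{limits}\leavevmode
\begin{enumerate}
\item Some regular preference on $\Delta(\bR^3)$ satisfies all of KZ's axioms except monotonicity, but has no SMEU representation.
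\item Some SMEU preference on $\Delta([0,1]^4)$ violates conditional independence, although $U(\delta_x)$ is continuous, and strictly increasing outside one face of the cube.
\item In Theorem \ref{pair} it suffices to impose RCT perfection for $n\leqslant\max\{2,N\}$. For every $N\geqslant3$, some preference on $\Delta([0,1]^N)$ satisfies KZ's other six axioms and RCT perfection for all $n<N$, but has no SMEU representation.
\end{enumerate}
\end{proposition}

\section{Identification of the RCT}\label{identification}

Call an RCT \emph{admissible} if (i) $i\hra D(A)$ for every vertex $A\neq o$ and every $i\in A$, and (ii) $i\perp j$ whenever $i$ and $j$ are in different branches. In their setting, KZ show that representing trees are admissible (their Lemmas 3 and 4). The converse is also true.

\begin{theorem}\label{ident}
If $\succsim$ is regular and has an SMEU representation, then $\bT(\succsim)$ is exactly the set of admissible RCTs.
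\end{theorem}

Questions about $\bT(\succsim)$ therefore reduce to questions about two finite graphs. KZ call $\cT$ \emph{simpler} than $\cT'$ if no dimension is deeper in $\cT$ than in $\cT'$ and, when all depths agree, the partition of $\cT'$ refines that of $\cT$. The following extends their Theorem 1.

\begin{corollary}\label{simplest}
Under the hypotheses of Theorem \ref{ident}, exactly one member of $\bT(\succsim)$ is simpler than all members.
\end{corollary}

Theorem \ref{ident} also shows when the representation is of the type KZ call recursive bracketing, meaning that all trees in $\bT(\succsim)$ have singleton vertices. This happens exactly when all admissible trees have singleton vertices. The last part of their Theorem 4 states that it is equivalent to antisymmetry of $\hra$. Antisymmetry is sufficient, but it is not necessary.

\begin{example}
On $X=[1,2]^6$, let
\[
U(p)=\bE^p[x_1x_2]+\bE^p_1(\bE^p_{3|x_1}x_3)^2+\bE^p[x_4x_5]+\bE^p_4(\bE^p_{6|x_4}x_6)^2 .
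\]
This is a monotone SMEU utility in which $1$ has children $2,3$ and $4$ has children $5,6$. It equals the expectation of $U(\delta_x)$ minus $P=\bE\Var(x_3|x_1)+\bE\Var(x_6|x_4)$. Since $P$ involves neither $x_2$ nor $x_5$, we have $2\hra5$ and $5\hra2$.

Suppose $i\notin\{1,j\}$ and $\{i,j\}$ meets $\{1,3\}$. Take two equally likely interior consequences that agree only in coordinate $1$, and slide one slightly along its indifference curve in coordinates $i,j$. This changes $P$, so $i\not\hra j$. The same holds with $4,6$ in place of $1,3$. Hence only $2$ and $5$ could share a vertex. But in an admissible tree, $1$ is above $2$ because $1\not\perp2$, and likewise $4$ is above $5$, while $1$ and $4$ are in different branches. So all vertices are singletons.
\end{example}

\section{Conclusion}

SMEU can be characterized on the same domain as expected utility, with no structure on outcomes. Structure is needed for the pairwise description of the model. Under regularity, the two revealed relations yield both an axiomatization and the full set of trees. Without essentiality, no conditions on the relative positions of pairs of dimensions can describe $\bT(\succsim)$ in general, as the proof of Proposition \ref{limits} shows. We have not determined whether some other pairwise relation describes $\bT(\succsim)$ on finite outcome sets under essentiality.

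\appendix
\section{Proofs}

We use two published results.

\emph{\citet{HM}.} A mixture set has operations $t\alpha t'$, $\alpha\in[0,1]$, satisfying $t1t'=t$, $t\alpha t'=t'(1-\alpha)t$, and $(t\alpha t')\beta t'=t(\alpha\beta)t'$. A mixture-continuous weak order on it has a linear representation if $t\sim t'$ implies $t\frac12t''\sim t'\frac12t''$.

\emph{\citet{D}.} A weak order with closed upper and lower contour sets on a second-countable space has a continuous representation.

\medskip
Call a representation \emph{gapless} if its range is an interval. Under Axioms \ref{WO} and \ref{MC}, connectedness of $[0,1]$ gives \emph{solvability}: If $p\succsim r\succsim q$, then some $p\alpha q$ is indifferent to $r$; and if $p\succ q$, then some $p\alpha q$ lies strictly between them. Thus a gapless representation remains gapless on any convex subset.

For nonempty $B\subseteq A$, call $V:\Delta(X_A)\to\bR$ \emph{$B$-additive} if
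\[
V(p)=\sum_y p_B(y)\,V(\delta_y,p_{A\setminus B|y}).
\]
Such a $V$ is linear on mixtures of $B$-compatible lotteries. We write $i$ for $\{i\}$ when convenient.

\subsection{Proof of Theorem \ref{main}}

\emph{Step 1: Preliminary results.}

\smallskip
Call a representation \emph{fine} if its nonroot vertices are singletons. The children $r$ of its root are its \emph{tops}, and the sets $D(r)$ are its \emph{blocks}.

\begin{lemma}\label{basic}
Suppose $\succsim$ has an SMEU representation.
\begin{enumerate}
\item[(a)] Axioms \ref{WO} and \ref{MC} hold, and $U$ is gapless. Each $U^A_x$ is gapless and $A$-additive, and it represents $\succsim_z$ whenever $z\in X_{D(A)^\cp}$ extends $x$.
\item[(b)] Any nonroot vertex can be replaced by a chain of its members, in any order.
\item[(c)] A fine representation induces one for each $\succsim_z$, with the inherited ancestor order.
\item[(d)] If $i$ and $j$ are in different branches, then $i\perp j$. In particular, the tree in (c) has a single top when the remaining dimensions form a linked set.
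\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction up the tree, each utility is continuous on the lotteries supported in a given finite set. Indeed, the factor $u^A(\cdots)$ in \eqref{rec} is continuous where $p_A(y)>0$. It is also bounded, being a continuous function of a conditional lottery that lies in a compact simplex. This gives mixture continuity and gaplessness. Additivity is read off \eqref{rec}. When $z$ is fixed, $U$ is a strictly increasing function of $U^A_x$.

(b) Give the last member of the chain the aggregator $u^A$ and the others the identity.

(c) Fix one coordinate at a time. The utility at its vertex becomes a continuous, strictly increasing function of its children's utilities, or a constant if it is a leaf. Compose this function with the parent's aggregator.

(d) By \eqref{rec}, $U(p)$ depends only on the marginals of $p$ along paths from the root. Each such marginal is determined by $p_{-i}$ or by $p_{-j}$.
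\end{proof}

Lemmas \ref{swap}--\ref{assemble} assume Axioms \ref{WO} and \ref{MC}. A \emph{swap} is a signed measure $(\delta_a-\delta_{a'})\otimes(\delta_b-\delta_{b'})\otimes\delta_w$, where $a,a'\in X_i$, $b,b'\in X_j$, $i\perp j$, and $w$ gives the other coordinates. Lotteries that differ by a multiple of a swap are indifferent.

\begin{lemma}\label{swap}
If $B\perp C$ and $p,q\in\Delta(X_{B\cup C})$ have the same marginals on $B$ and on $C$, then $p\sim_z q$ for all $z$.
\end{lemma}

\begin{proof}
Let $m$ be uniform on a finite product set containing both supports, and fix a point $(x^0,y^0)$ of that set. Since the marginals of $p-q$ vanish,
\[
p-q=\sum_{x,y}(p-q)(x,y)\,(\delta_x-\delta_{x^0})\otimes(\delta_y-\delta_{y^0}).
\]
Telescoping one coordinate at a time makes this a linear combination of swaps supported in the same set. For $\alpha<1$, all probabilities on that set are bounded away from zero along the segment from $q\alpha m$ to $p\alpha m$. Traverse the segment in $n$ rounds, adding in each round $\alpha/n$ times each term of the combination. For large $n$, all intermediate measures are lotteries. Hence $p\alpha m\sim_z q\alpha m$.

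If $p\succ_z q$, choose $r$ strictly between them. Then $p\alpha m\succ_z r\succ_z q\alpha m$ for $\alpha$ near $1$, a contradiction. The case $q\succ_z p$ is symmetric.
\end{proof}

\begin{lemma}\label{glue}
If $B$ conditions $A$, then each $\succsim_z$ on $\Delta(X_A)$ has a gapless $B$-additive representation.
\end{lemma}

\begin{proof}
Let $L$ be the ordered set of indifference classes. For each $\sigma:X_B\to\Delta(X_{A\setminus B})$, let $M_\sigma$ be the convex hull of the lotteries $(\delta_a,\sigma(a))$, $a\in X_B$. Any two members of $M_\sigma$ are $B$-compatible, so Herstein--Milnor gives a linear representation $V_\sigma$ on it. By solvability, the classes meeting $M_\sigma$ form an order interval $L_\sigma$, which we call a \emph{chart}. We view $V_\sigma$ as an increasing bijection from $L_\sigma$ onto a real interval.

Because $B$ conditions $A$, the increasing map $V_\tau\circ V_\sigma^{-1}$ preserves midpoints on $V_\sigma(L_\sigma\cap L_\tau)$. It is therefore affine. It suffices to find a strictly increasing $V$ from $L$ onto an interval that is affine in $V_\sigma$ on each chart. Such a $V$ is $B$-additive, because each $p$ belongs to an $M_\sigma$ with $\sigma(a)=p_{A\setminus B|a}$ on $\supp p_B$.

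Call an order interval $K$ \emph{good} if any two of its points lie in a common chart. On a good $K$ the required function exists. To see this, assume $K$ has points $s_0<t_0$, and normalize $V_\sigma(s_0)=0$ and $V_\sigma(t_0)=1$ for all charts containing both. These functions agree on overlaps, and each finite subset of $K$ lies in one of these charts. They therefore define a strictly increasing function from $K$ onto an interval, and this function is affine in $V_\tau$ on $K\cap L_\tau$ for every $\tau$.

If $L$ is good, we are done. Suppose it is not. Say that the class of a lottery $(\delta_a,q)$ has \emph{type} $a$; a class may have several types or none. Classes of two different types share a chart, and every class lies weakly between two typed classes. So there are classes $s<t$ of some type $a$ that share no chart. Every class $w$ of a type $b\neq a$ satisfies $s<w<t$, since otherwise a chart containing $w$ and the farther of $s,t$ would contain both.

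For such a $w$, the ray $\{\,\cdot\geqslant w\}$ is good. Indeed, any two of its points lie below a typed class $t'\geqslant t$. This class must have type $a$, so it shares a chart with $w$. Likewise $\{\,\cdot\leqslant w\}$ is good.

If there are two such classes $w<w'$, normalize the functions on $\{\,\cdot\geqslant w\}$ and $\{\,\cdot\leqslant w'\}$ to agree on $[w,w']$. Each chart lies in one of the two rays or contains $[w,w']$, so this gives $V$. If there is only one such class $w$, normalize the functions on its two rays to agree at $w$. Each chart is then the interval between $w$ and the class of $(\delta_a,\sigma(a))$, so it lies in one ray. Again we obtain $V$.
\end{proof}

Call $B\subseteq A$ \emph{separable in $A$} if $B=A$, or if $B\perp A\setminus B$ and \eqref{sep} always holds.

\begin{lemma}\label{agg}
Let $B_1,\dots,B_n$ partition $A$ into sets separable in $A$. Fix $z\in X_{A^\cp}$, and let $V_m$ be a gapless representation of the preference that $\succsim_z$ induces on $\Delta(X_{B_m})$. Then $\succsim_z$ has a representation $F(V_1(p_{B_1}),\dots,V_n(p_{B_n}))$ with $F$ continuous and strictly increasing. Every gapless representation of $\succsim_z$ has this form.
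\end{lemma}

\begin{proof}
Repeated use of Lemma \ref{swap} gives $p\sim_z(p_{B_1},\dots,p_{B_n})$. By \eqref{sep}, $\succsim_z$ thus induces a strictly monotone weak order on the product $J$ of the ranges $J_m$ of the $V_m$.

Suppose $t\succ s$ in $J$ and $t_m$ is not the minimum of $J_m$. We can lower $t_m$ while keeping the preference strict. Indeed, if a first attempt gives a point that is not better than $s$, then solvability, mixing in $B_m$ alone, gives $t'_m<t_m$ with $(t'_m,t_{-m})\sim s$. Any value in $(t'_m,t_m)$ then works. Treating the coordinates in turn yields $t''\succ s$ such that $\{\,\cdot\geqslant t''\}$ is a neighborhood of $t$ in $J$. So strict upper contour sets are open, and symmetrically so are strict lower ones. Debreu's theorem gives $F$.

Two gapless representations differ by an increasing bijection between intervals, which is continuous.
\end{proof}

\begin{lemma}\label{assemble}
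An RCT belongs to $\bT(\succsim)$ if each vertex $A\neq o$ conditions $D(A)$, and $D(B)$ is separable in $\bar d(A)$ for each vertex $A$ and each $B\in c(A)$.
\end{lemma}

\begin{proof}
By separability at each ancestor of $A$, the preference $\succsim_z$ on $\Delta(X_{D(A)})$ depends only on $x=z_{\bar a(A)}$. Let $U^A_x$ be its representation from Lemma \ref{glue}. For $y\in X_A$, the function $U^A_x(\delta_y,\cdot)$ is gapless. If $A$ has children, Lemma \ref{agg} makes it a continuous, strictly increasing function of the $U^B_{(x,y)}$, $B\in c(A)$. Now $A$-additivity gives \eqref{rec}. Lemma \ref{agg} also supplies $u^o$.
\end{proof}

\noindent\emph{Step 2: Sufficiency.}

\smallskip
In each component $C$ of $I$, choose a member $i$ that conditions $C$, and make it a child of $o$. Repeat below $i$ with the components of $C\setminus\{i\}$. By Axiom \ref{PS}, the resulting tree satisfies the hypotheses of Lemma \ref{assemble}.

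\medskip
\noindent\emph{Step 3: Necessity.}

\smallskip
Take a fine representation. If $A$ is linked, the tree induced on $A$ has a single top $r$, which does not depend on $z$. Each $\succsim_z$ then has an $r$-additive representation. This proves Axiom \ref{RI}.

For Axiom \ref{PS}, consider the induced representation of $\succsim_z$ on $\Delta(X_A)$. A component of $A$ lies in a single block $D(r)$. If it is the whole block, \eqref{sep} is immediate. Otherwise it suffices to prove the following: If $D(r)=B\cup C$ with $B\perp C$ and $r\in C$, then $V=U^r$ is a function of $p_B$ plus a function of $p_C$.

Put $v(x)=V(\delta_x)$, and extend $V$ by positive homogeneity to finitely supported nonnegative measures. Then $V$ is additive over measures whose $r$-marginals have disjoint supports, and it is invariant under swaps. We claim that if $x,x'$ differ in one coordinate of $B$, then
\begin{equation}\label{move}
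V(\mu+\varepsilon\delta_x)-V(\mu+\varepsilon\delta_{x'})=\varepsilon\,(v(x)-v(x'))
\end{equation}
for all $\mu$ and $\varepsilon>0$. By additivity we may assume that $\mu$ is concentrated on points with $r$-coordinate $x_r$. Obtain $y,y'$ from $x,x'$ by changing that coordinate to another value. The measures $\mu+\varepsilon\delta_x+\varepsilon\delta_{y'}$ and $\mu+\varepsilon\delta_{x'}+\varepsilon\delta_y$ differ by a multiple of a swap. So the left side of \eqref{move} equals $\varepsilon(v(y)-v(y'))$, whatever $\mu$ is. Taking $\mu=0$ proves the claim.

Fix $b^0\in X_B$, and use \eqref{move} to move the $B$-part of every atom to $b^0$. This gives
\[
V(p)=V(\delta_{b^0},p_C)+\bE^p h,\qquad h(b,c)=v(b,c)-v(b^0,c).
\]
By Lemma \ref{swap}, $(b,c)\frac12(b^0,c')$ and $(b,c')\frac12(b^0,c)$ have the same value. Hence $h(b,c)=h(b,c')$, so $\bE^ph$ depends only on $p_B$. \qed

\subsection{Proof of Theorem \ref{pair}}

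Regularity and the relation $\hra$ pass to conditional preferences. We also use three facts about regular preferences.

\begin{itemize}
\item[(F1)] Nonempty open subsets of $X_i$ are infinite. So points in a nonempty open subset of $X_A$ can be chosen with each coordinate avoiding finitely many given values.
\item[(F2)] A gapless representation is continuous on consequences, since the preimages of closed half-lines are closed.
\item[(F3)] Under SMEU, every lottery is indifferent to a consequence. Indeed, by induction up the tree, each value averaged in \eqref{rec} is the value of a consequence, and by (F2) the values of consequences form an interval.
\end{itemize}
The last sentence of the theorem follows from (F2).

\medskip
\noindent\emph{Step 1: Sufficiency.}

\smallskip
Assume the axioms. The next two lemmas yield rooted independence, so Theorem \ref{main} applies. The first corresponds to KZ's Lemma 7.

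\begin{lemma}\label{root}
Every linked set $A$ has a member $i$ with $i\hra A$.
\end{lemma}

\begin{proof}
Use induction on $|A|$; singletons are covered by reflexivity. Let $j$ be a leaf of a spanning tree of $A$. Then $C=A\setminus\{j\}$ is linked, so $i\hra C$ for some $i\in C$. If $i\hra j$, we are done. Otherwise, by transitivity, no $l\in C$ satisfies $l\hra j$.

Take a simple path $j,l_1,\dots,l_m=i$ in $A$. We show $j\hra l_t$ by induction on $t$. The linked set $\{l_1,\dots,l_t\}$ has a member $l_s\hra\{l_1,\dots,l_t\}$. If $s<t$, then $j\hra l_s\hra l_t$. If $s=t$, apply RCT perfection to $j,l_1,\dots,l_t$. Thus $j\hra i$, and so $j\hra A$.
\end{proof}

\begin{lemma}\label{disjoint}
If $i\in A$ and $i\hra A$, then each $\succsim_z$ on $\Delta(X_A)$ has an $i$-additive representation.
\end{lemma}

\begin{proof}
Suppress $z$. Call lotteries \emph{disjoint} if their $i$-marginals have disjoint supports. Call $p$ \emph{interior} if $x\succ p\succ y$ for some consequences $x,y$. Interior lotteries exist by essentiality and solvability. By (F1) and solvability, each interior class has a member disjoint from any given finite family of lotteries. Also, if $p\succ q$ and one of them is interior, then the open set $\{y:p\succ y\succ q\}$ is nonempty. Otherwise $\{y:y\succsim p\}$ and $\{y:q\succsim y\}$ would disconnect $X_A$. Mixing weights below lie in $(0,1)$ unless stated otherwise.

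\smallskip
(i) \emph{If $p$ is interior and $r$ is disjoint from $p$, then $p\alpha r$ is ranked against $p$ as $r$ is.}
Suppose $p\succsim r$ but $p\alpha r\succ p$. Choose consequences $y,y'$ strictly between $p\alpha r$ and $p$, disjoint from $p$ and $r$, and differing exactly in coordinate $i$. Axiom \ref{CI} gives $y\alpha y'\succ y\alpha r\succ p\alpha r$, contrary to internality. So $p\succsim r$ implies $p\succsim p\alpha r$. If $p\succ r$, choose $y$ strictly between them and disjoint from $p$; then $p\succsim p\alpha y\succ p\alpha r$. The opposite rankings are symmetric.

\smallskip
(ii) \emph{If $p\sim q$ are interior, $r\sim s$, and the pairs $p,r$ and $q,s$ are disjoint, then $p\alpha r\sim q\alpha s$.}
Choose $y\prec p$ disjoint from $p$ and $r$. By (i), $q\succ p\beta y$. Hence $q\alpha s\succ(p\beta y)\alpha r$ by Axiom \ref{CI}. Letting $\beta\to1$ gives $q\alpha s\succsim p\alpha r$, and the converse is symmetric.

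\smallskip
(iii) Mix two interior classes, with any weight in $[0,1]$, by mixing disjoint representatives. By (i) and (ii), the result is a well-defined interior class. These operations form a mixture set. For the third identity, take mutually disjoint $p,r,r'$ with $r\sim r'$. Then $(p\alpha r)\beta r'=p(\alpha\beta)(r\gamma r')$ for some $\gamma$, and $r\gamma r'\sim r$ by (i). The order on classes is mixture continuous, and indifference of classes is equality. Herstein--Milnor therefore gives a representation $V$ on interior lotteries that is linear on disjoint mixtures. Normalize $V=0$ on some interior class $t_0$.

\smallskip
(iv) For any lottery $p$, take $s\in t_0$ disjoint from $p$. For small $\beta$, the lottery $p\beta s$ is interior. Put $\hat V(p)=V(p\beta s)/\beta$. By (ii), this does not depend on $s$. To see that it does not depend on $\beta$, take $s'\in t_0$ disjoint from $p$ and $s$. Then $(p\beta s)\gamma s'=p(\beta\gamma)s''$ with $s''\in t_0$ disjoint from $p$, and this lottery has value $\gamma V(p\beta s)$.

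By Axiom \ref{CI} and (ii), $\hat V$ represents the preference. For disjoint $p,r$, choose $s,s'\in t_0$ so that all four are mutually disjoint. The identity $(p\alpha r)\beta(s\alpha s')=(p\beta s)\alpha(r\beta s')$ gives $\hat V(p\alpha r)=\alpha\hat V(p)+(1-\alpha)\hat V(r)$. Induction on $|\supp p_i|$ shows that $\hat V$ is $i$-additive.
\end{proof}

\noindent\emph{Step 2: The structure of $\hra$ under SMEU.}

\smallskip
For a utility $U$, put $u(x)=U(\delta_x)$ and $u(\bx)=(u(x^k))_k$. Define the \emph{residual}
\[
R_U(\bx)=U([\bx])-\sum_k\pi^ku(x^k).
\]
Relative to $U$, say that dimension $i$ is
\begin{itemize}
\item \emph{exact} if $R_U=0$ on all $i$-distinct lists;
\item \emph{flat} if $R_U$ agrees on any two $i$-distinct lists that differ only in coordinate $i$;
\item \emph{free} if $R_U$ agrees on any two lists that differ only in coordinate $i$.
\end{itemize}
From now on representations are fine. When there is a single top $r$, we take $U=U^r$. The following rules do not need regularity.

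\begin{itemize}
\item[(R1)] A single top is exact. If $i$ is exact, then $i\hra I$.
\item[(R2)] Suppose $r$ is the single top and $i,j\neq r$. Then $i\hra j$ if and only if this holds for every $\succsim_a$, $a\in X_r$. To see this, group the entries of the lists by their $r$-coordinate.
\item[(R3)] Suppose $U(p)$ is a function of $W(p_B)$ and $p_{B^\cp}$, strictly increasing in the former. For $i,j\in B$, we have $i\hra j$ if and only if this holds for the preference represented by $W$.
\end{itemize}
Applying these rules down the tree gives
\begin{equation}\label{anc}
i\hra D(i)\quad\text{for every } i.
\end{equation}

The next lemma is the main tool. It avoids moving along indifference sets, which may be disconnected, by working in the space of utility values.

\begin{lemma}\label{transfer}
Let $U$ be the utility of a fine representation of a regular preference, and let $i\hra j$ with $i\neq j$. Consider lists with given weights and given coordinates outside $\{i,j\}$. Suppose that, for some $l\in\{i,j\}$, the residual agrees on any two of them that are both $i$-distinct and $j$-distinct and differ only in coordinate $l$. Then the residual is constant on the $i$-distinct ones.
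\end{lemma}

\begin{proof}
Let $\{l,l'\}=\{i,j\}$. Let $K_k$ be the interior of the range of $u(x^k)$ as coordinates $i,j$ vary, and put $K=\prod_kK_k$. This is a nonempty open box. Fix $t\in K$.

For entry $k$, consider the values $b\in X_{l'}$ at which some choice of coordinate $l$ gives utility above $t_k$, and those at which some choice gives utility below $t_k$. Both sets are open and nonempty, and they cover $X_{l'}$ by essentiality. By connectedness they intersect. Using (F1), choose distinct $b^1,\dots,b^n$ in the respective intersections.

Fix coordinate $l'$ at these values and vary coordinate $l$. The resulting utility vectors cover an open box $Q\ni t$ contained in $K$. By (F1), the vectors coming from $l$-distinct lists are dense in $Q$. By hypothesis, those lists have a common residual $c$. Any $i$-distinct $\bx$ with $u(\bx)\in Q$ can be approximated in utility by such lists, entry by entry, from above and from below. Since $i\hra j$, this gives $R_U(\bx)=c$. By density the constants of overlapping boxes agree. As $K$ is connected, one constant $c$ serves for all $i$-distinct $\bx$ with $u(\bx)\in K$.

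Now let $\bx$ be any $i$-distinct list. By essentiality, connectedness, and (F1), changing only coordinate $i$ produces $i$-distinct lists whose utility vectors lie in $K$ and converge to $u(\bx)$. It remains to check that the utilities of their lotteries converge to $U([\bx])$.

Let $w^k$ be the utility of entry $k$ at vertex $i$, given its ancestor coordinates. On $i$-distinct lists, the conditional utilities at vertex $i$ are fixed weighted averages of the $w^k$. The utility of the lottery is obtained from these by fixed continuous maps. Moreover, $u(x^k)$ is a continuous, strictly increasing function of $w^k$ on an interval, so its inverse is continuous. This gives the required convergence, and $R_U(\bx)=c$.
\end{proof}

\begin{lemma}\label{blocks}
Let a regular preference have a fine representation $U=F(V_1,\dots,V_n)$ with blocks $B_1,\dots,B_n$, where $V_m$ is the utility at the top of $B_m$. After a positive rescaling of the $V_m$, there is an equivalence relation $\approx$ on $\{1,\dots,n\}$ with these properties.
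\begin{enumerate}
\item[(a)] $F$ depends on any set of equivalent arguments only through their sum, and it is strictly increasing in that sum.
\item[(b)] If $i\in B_m$, $j\in B_{m'}$, $m\neq m'$, and $i\hra j$, then $m\approx m'$, $i$ is flat for $V_m$, and $j$ is free for $V_{m'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the product of the ranges of the $V_m$. It has nonempty interior. Let $\Lambda$ be the set of $d\in\bR^n$ such that $F(t+\lambda d)=F(t)$ whenever $t$ and $t+\lambda d$ lie in $J$. It is enough to check this in the interior of $J$, because segments can be shrunk toward an interior point and $F$ is continuous. In the interior, a segment parallel to $d+d'$ can be traversed by small steps along $d$ and $d'$. So $\Lambda$ is a linear subspace.

Put $m\approx m'$ if $e_m-\lambda e_{m'}\in\Lambda$ for some $\lambda>0$, where $e_m$ is the $m$th unit vector. This is an equivalence relation. Rescaling relative to one member of each class makes $e_m-e_{m'}\in\Lambda$ whenever $m\approx m'$. This gives (a).

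For (b), let $t(x)=(V_k(\delta_{x_{B_k}}))_k$. By (F2) and (F3), this is a continuous map from $X$ onto $J$. As $x_i$ and $x_j$ vary, $t(x)$ fills a nondegenerate rectangle in coordinates $m,m'$. Hence there are $x\sim y$, differing only in $i$ and $j$, such that $d=t(x)-t(y)$ has $d_m>0>d_{m'}$ and no other nonzero coordinate. If $w$ differs from $x$ and $y$ in every coordinate, then $i\hra j$ gives $x\alpha w\sim y\alpha w$. Each top is exact for its own block, so
\[
F(\alpha t(x)+(1-\alpha)s)=F(\alpha t(y)+(1-\alpha)s)
\]
for $s=t(w)$. Such $w$ are dense, so this holds for all $s\in J$. For small $\alpha$, any interior point $t$ of $J$ can be written as either of the two arguments. Thus $F(t\pm\alpha d)=F(t)$. So $F$ is locally constant along $d$ in the interior, $d\in\Lambda$, and $m\approx m'$.

By (a), $W=V_m+V_{m'}$ is a fine SMEU utility for a conditional preference on $\Delta(X_{B_m\cup B_{m'}})$. Its residual is $R_{V_m}+R_{V_{m'}}$. Choose the coordinates in $B_m\setminus\{i\}$ arbitrarily, and choose each coordinate in $B_{m'}\setminus\{j\}$ to be distinct across entries. Then $R_{V_{m'}}=0$ on $j$-distinct lists, so Lemma \ref{transfer} applies to $W$ with $l=j$. Its conclusion, restricted to $j$-distinct lists, says that $i$ is flat for $V_m$. The lemma now applies with $l=i$ and arbitrary remaining coordinates. Its conclusion, applied to changes in coordinate $j$, says that $j$ is free for $V_{m'}$.
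\end{proof}

\noindent\emph{Step 3: Necessity.}

\smallskip
Throughout this step, $\succsim$ is regular and has a fine SMEU representation.

\begin{lemma}\label{trans}
The relation $\hra$ is transitive.
\end{lemma}

\begin{proof}
Use induction on $N$. Let $i\hra j\hra k$. Since $\hra$ is reflexive by \eqref{anc}, we may assume that the three are distinct.

Suppose there is a single top $r$. If $r=i$, use (R1). If $r\notin\{i,j,k\}$, use (R2) and induction. In the remaining cases, note that if $h\hra h'$ and $h'$ is exact, then $h$ is exact by Lemma \ref{transfer}. Starting from $r\in\{j,k\}$, we find that $i$ is exact. Hence $i\hra k$.

Suppose there are several blocks. If $i,j,k$ share a block, use (R3) and induction. Otherwise their blocks are equivalent by Lemma \ref{blocks}. We claim that $i$ is flat and $k$ is free, each for the utility of its own block.

If $i$ and $j$ are in different blocks, $i$ is flat by Lemma \ref{blocks}. If not, $j$ and $k$ are in different blocks, so $j$ is flat. Lemma \ref{transfer} for $i\hra j$ then makes $i$ flat.

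If $j$ and $k$ are in different blocks, $k$ is free by Lemma \ref{blocks}. If not, $i$ and $j$ are in different blocks, so $j$ is free. By Lemma \ref{transfer} for $j\hra k$, changing coordinate $k$ preserves the residual of $j$-distinct lists. Any list can be made $j$-distinct without changing its residual, so $k$ is free.

Let $W$ be the sum of the $V_m$ over the equivalence class. By the claim, $R_W$ agrees on $i$-distinct lists that differ only in coordinates $i,k$. So $i\hra k$ holds for $W$, and hence for $\succsim$ by (R3).
\end{proof}

\begin{lemma}\label{affine}
Suppose $V$ and $V'$ represent $\succsim$, and both are linear on mixtures of two consequences that differ in every coordinate. Then $V'$ is a positive affine transformation of $V$.
\end{lemma}

\begin{proof}
Write $V'=\phi\circ V$. Given $x\succ y$, use (F1) to choose $x\succ w\succ w'\succ y$ with $w,w'$ differing from $x,y$ in every coordinate. Then $\phi$ is affine on the overlapping intervals $[V(w'),V(x)]$ and $[V(y),V(w)]$, and so on $[V(y),V(x)]$. By (F3), it is affine on the range of $V$.
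\end{proof}

\begin{lemma}\label{additive}
If $i\hra I$, then $\succsim$ has an $i$-additive representation. If there is a single top $r$, then $U^r$ itself is $i$-additive.
\end{lemma}

\begin{proof}
Use induction on $N$. Suppose there is a single top $r$. The case $r=i$ is immediate. Otherwise $i\hra r$, so $i$ is exact by Lemma \ref{transfer}. By induction each $\succsim_a$, $a\in X_r$, has an $i$-additive representation. By Lemma \ref{affine}, $U(\delta_a,\cdot)$ is an affine transformation of it and so is $i$-additive. Thus $U$ is $\{r,i\}$-additive. Grouping terms by the value of $x_i$ shows that it is $i$-additive.

Suppose there are several blocks and $i\in B_1$. By Lemma \ref{blocks}, $\sum_mV_m$ represents $\succsim$, and every dimension outside $B_1$ is free. For $m\geqslant2$, we can therefore move all entries of a list to one point without changing $R_{V_m}$. So $R_{V_m}=0$, and $V_m$ is an expected utility. By induction $V_1$ is $i$-additive. Hence so is the sum.
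\end{proof}

Axioms \ref{WO}--\ref{PS} hold by Theorem \ref{main}, and Axiom \ref{TR} is Lemma \ref{trans}. Axiom \ref{CI} follows from Lemma \ref{additive} applied to $\succsim_z$. Axiom \ref{IN} holds because conditional preferences on one dimension have expected utility representations. In Axiom \ref{RP}, the set $\{i^1,\dots,i^n\}$ is linked. By Lemma \ref{basic}(d) and \eqref{anc}, some $i^k\hra\{i^1,\dots,i^n\}$. Either $k\in\{1,n\}$, or $i^1\hra i^k\hra i^n$ and transitivity applies. \qed

\subsection{Proof of Proposition \ref{limits}}

\emph{Part 1.} For $m=1,2,3$, with coordinate indices read modulo $3$, put
\[
a^m=4m(1,1,1),\quad b^m=a^m+e_m,\quad c^m=a^m+(2,2,2),\quad d^m=c^m+e_{m-1}.
\]
Let $M$ be the set of these twelve points, let $u(x)=-\operatorname{dist}(x,M)$ in the Euclidean metric, and define
\[
U(p)=\bE^pu+\sum_{m=1}^3p(a^m)\,p(b^m)\,p(c^m).
\]
The preference is a regular, mixture-continuous weak order. The sum vanishes if any coordinate is deterministic, so all conditional preferences on proper subsets of $I$ have expected utility representations.

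On $m$-distinct lists, only the $m$th product can be nonzero. Compare lists $\bx,\by$ as in the test for $m\hra m+1$, and suppose $\by$ contains $a^m,b^m,c^m$. The corresponding entries of $\bx$ lie in $M$ and have the same coordinate $m-1$. So they are $a^m,b^m$ in some order, and $c^m$. Thus the product for $\bx$ is never smaller than that for $\by$, and $m\hra m+1$. This also gives $m\hra m$. However, with equal weights, $(a^m,b^m,d^m)$ and $(a^m,b^m,c^m)$ have utilities $0$ and $1/27$. So $m\not\hra m-1$.

Since $\hra$ is complete, RCT perfection holds. Since no $m\hra I$, conditional independence concerns only proper subsets, where it holds. Near $d^m$, the function $u(x)=-|x-d^m|$ is not additive in coordinates $m,m+1$. So no pair satisfies $\perp$, and separability is vacuous. But $\hra$ is not transitive, so Theorem \ref{pair} excludes SMEU.

\medskip
\noindent\emph{Part 2.} Let $U(p)=\sum_tp_4(t)W_t(p_{\{1,2,3\}|t})$, where
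\[
W_0(q)=(\bE^qx_1)^2+\bE^qx_2,\qquad W_t(q)=t+\bE^q[x_1^2+x_2+tx_3]\quad(t>0).
\]
This is SMEU, with $1,2,3$ as children of $4$, and $U(\delta_x)=x_1^2+x_2+x_3x_4+x_4$. By (R2), $3\hra\{1,2,3\}$. At $t=0$ we have $(1,0,0)\succ(0,\frac34,0)$. Mixing each equally with $(0,0,1)$ gives utilities $\frac14$ and $\frac38$. This violates conditional independence.

The example also proves the claim in the Conclusion. Moving either $1$ or $2$ below $3$ gives another representing tree. Moving both does not, by the reversal just shown. Yet each pair of dimensions in the last tree has the same relative position as in one of the other two.

\medskip
\noindent\emph{Part 3.} Sufficiency uses RCT perfection only for reflexivity and for the simple paths in Lemma \ref{root}. This proves the first statement.

For the second, call $2,\dots,N-1$ the \emph{middle} dimensions. Let
\[
u(x)=\sum_{k<N}x_kx_{k+1}+x_1+x_N+4\sum_{1<k<N}x_k,\qquad \gamma(x,y)=\big(u(y)-u(x)-\max u+4\big)^+ .
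\]
If $\gamma(x,y)>0$, then $x$ and $y$ differ in every middle coordinate. Define
\begin{align*}
w_p(x)&=\Big(\min_{k<N}p_{\{k,k+1\}}(x_k,x_{k+1})-\tfrac25\Big)^+,\\
c_p(x,y)&=\mathbf 1\{x_1\neq y_1,\,x_N=y_N\}\,(1-p_N(x_N))+\mathbf 1\{x_1=y_1,\,x_N\neq y_N\}\,(1-p_1(x_1)),\\
U(p)&=\bE^pu+\Phi(p),\qquad \Phi(p)=\sum_{x,y}w_p(x)\,w_p(y)\,c_p(x,y)\,\gamma(x,y).
\end{align*}
The sum is finite and continuous along mixtures, and it vanishes if any coordinate is deterministic. Since $U$ depends only on the marginals $p_{\{k,k+1\}}$, the graph of $\not\perp$ is the path $1,2,\dots,N$. On proper subsets of $I$, the conditional preferences have expected utility representations that are additive across components. So weak order, monotonicity, continuity, unidimensional independence, and uncorrelated separability hold.

Let $p=[\bx]$ with $\bx$ $l$-distinct, and consider a nonzero term $(x,y)$ of $\Phi$. On each edge $\{k,k+1\}$, the restrictions of $x$ and $y$ differ and each has probability above $2/5$. Taking an edge containing $l$ gives two entries of $\bx$ with weights above $2/5$. The other entries weigh less than $1/5$ in total, so these two entries match $x$ and $y$, in some order, on every edge. Consecutive edges share a middle coordinate, so the order is the same throughout. Thus $x$ and $y$ are entries of $\bx$, and
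\[
\Phi([\bx])=\sum_{s,t}(\pi^s-\tfrac25)^+(\pi^t-\tfrac25)^+\,c_p(x^s,x^t)\,\gamma(x^s,x^t).
\]
The coefficients $c_p(x^s,x^t)\in[0,1]$ are unchanged when coordinate $l$ and a middle coordinate are altered with the list kept $l$-distinct. Raising $u(x^s)$ by $\varepsilon$ raises $\bE^pu$ by $\pi^s\varepsilon$ and lowers $\Phi$ by at most that amount. Hence $l\hra k$ for all $l$ and all middle $k$, and also $l\hra l$.

Now take three interior entries with weights $0.45$, $0.45$, and $0.1$, such that $\gamma(x^1,x^2)>0$ and the only repeated coordinate is $x^1_N=x^2_N$. Then $\Phi>0$. For $l\neq N$, sliding $x^1$ slightly along its indifference curve in coordinates $l,N$ makes $\Phi=0$. So $l\not\hra N$. Symmetrically, $l\not\hra1$ for $l\neq1$.

Therefore no $l\hra I$, and conditional independence holds. The only pair that $\hra$ does not compare is $\{1,N\}$, and any chain joining them has at least $N$ terms. So RCT perfection holds for $n<N$. It fails for $1,\dots,N$, and Theorem \ref{pair} excludes SMEU. \qed

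\subsection{Proofs in Section \ref{identification}}

\begin{proof}[Proof of Theorem \ref{ident}]
Representing trees are admissible by Lemma \ref{basic}(b), Lemma \ref{basic}(d), and \eqref{anc}. For an admissible tree, we verify the two hypotheses of Lemma \ref{assemble}.

Fix a vertex $A\neq o$ and $z\in X_{D(A)^\cp}$. By Lemma \ref{additive}, $\succsim_z$ has an $i$-additive representation for each $i\in A$. By Lemma \ref{affine}, one representation serves for all these $i$. Conditioning on them in turn shows that it is $A$-additive. So $A$ conditions $D(A)$.

Next fix any vertex $A$, a child $B$, and $z\in X_{\bar d(A)^\cp}$. By Lemma \ref{basic}, the preference induced on each component of $\bar d(A)$ has a fine representation with a single top. By Axiom \ref{PS} and Lemma \ref{agg}, these combine into a fine representation of $\succsim_z$ whose blocks are the components. Admissibility makes $D(B)$ a union of blocks, with $i\hra D(B)$ for $i\in B$. By Lemma \ref{blocks}, the utilities of these blocks enter only through their sum. So $D(B)$ is separable in $\bar d(A)$.
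\end{proof}

\begin{proof}[Proof of Corollary \ref{simplest}]
For linked $C$, the set $M(C)=\{i\in C:i\hra C\}$ is nonempty by Theorem \ref{pair} and Lemma \ref{root}. Put $I_1=I$, and obtain $I_{k+1}$ by deleting $M(C)$ from each component $C$ of $I_k$.

In an admissible tree, every member of $I_k$ has depth at least $k$. Indeed, if this holds for $k$, then each component $C$ of $I_k$ lies in $D(A)$ for a single vertex $A$ of depth $k$. A member of $C$ of depth $k$ belongs to $A$, hence to $M(C)$, and so is not in $I_{k+1}$.

Let $I$ be the only $0$-group. Form the $k$-groups by uniting components of $I_k$ that lie in the same $(k-1)$-group and whose sets $M(C)$ are related by $\hra$ in both directions. To each $k$-group assign the vertex $\bigcup M(C)$, the union being over its components. Its parent is the vertex of the enclosing $(k-1)$-group, or $o$ if $k=1$. By transitivity, the resulting tree $\cT^*$ is admissible. It attains all the lower bounds on depth.

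Let $\cT$ be admissible with the same depths. For a vertex $A$ of depth $k$ in $\cT$, the set $D(A)$ is a union of components $C$ of $I_k$, and their sets $M(C)$ all lie in $A$. By induction on $k$, $D(A)$ is therefore contained in a single $k$-group. So the partition of $\cT$ refines that of $\cT^*$. If the partitions coincide, the same containment shows that the parents coincide, so $\cT=\cT^*$. By Theorem \ref{ident}, $\cT^*$ is the unique simplest member of $\bT(\succsim)$.
\end{proof}

\end{document}
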